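\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\diag}{\operatorname{diag}}

\title{Knot contact homology with specialized coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much of a knot survives when the coefficients of knot contact homology are specialized. We show that Ng's original knot DGA is not a complete invariant, even up to mirror image: for a two-bridge knot, its stable tame isomorphism class depends only on the determinant. In the opposite direction, the categorical braid closure of the Gelfand--MacPherson--Vilonen action determines the zero surgery together with the class of the meridian. Up to mirror image and orientation, it therefore detects every fibered knot, and after one fixed cabling it detects every knot. Finally, we show that the framed cord algebra of a knot with four torus or hyperbolic summands maps onto a double affine Hecke algebra, with the longitude as the quantum parameter. The completeness of the framed theory with central coefficients remains open.
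\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Knot contact homology entered knot theory through the work of L.~Ng \cite{Ng05a,Ng05b}, who attached to a knot $K\subset S^3$ a differential graded algebra (DGA) over $\Z$, well defined up to stable tame isomorphism. In \cite{Ng08} he refined it to a \emph{framed} knot DGA over $R=\Z[\lambda^{\pm1},\mu^{\pm1}]$, whose $0$-th homology is the framed cord algebra. A further refinement, in which $\lambda$ and $\mu$ no longer commute with the other generators, was identified in \cite{EENS} with the Legendrian contact homology of the conormal torus of $K$. Berest, Eshmatov and Yeung \cite{BEY} later obtained all of these algebras from the braid group action on perverse sheaves on a punctured disk, due to Gelfand, MacPherson and Vilonen \cite{GMV}.

The basic question about these invariants is whether they determine the knot; see \cite[Introduction]{Ng08} and \cite{Ng14}. The conormal torus itself does \cite{Sh}, and so does an enhancement of fully noncommutative knot contact homology \cite{ENS}. The proofs rely on having the group ring of the knot group at hand. That ring is lost once $\lambda$ or $\mu$ is made central or given a value, as happens in Ng's papers and in the first constructions of \cite{BEY}. This paper concerns what is left in three such cases.

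The first is the \emph{categorical braid closure} $\cL_K$ of \cite{BEY}, in which $\lambda=1$ and $\mu$ is unconstrained. We prove that $\cL_K$ determines the zero surgery on $K$ and, up to inversion, the conjugacy class of the meridian in its fundamental group (Theorem~\ref{zero}). It follows that $\cL_K$ determines the genus and, up to mirror image and orientation, distinguishes each fibered knot from all other knots (Theorem~\ref{fibered}). Applied to the $(2,1)$-cable, it distinguishes all knots up to the same ambiguity (Theorem~\ref{cable}). As in \cite{ENS}, a group is recovered from the units of its group ring. The new point is that the right group ring is a canonical quotient of $\cL_K(0,0)$.

The second case is the original DGA of \cite{Ng05a}. Ng showed that it does not distinguish a knot from its mirror image, and that the $0$-th homology of a two-bridge knot depends only on the determinant \cite[Theorem~4.3]{Ng05b}. This leaves the possibility that the higher homology, or the stable tame isomorphism class, separates such knots. We prove that it does not (Theorem~\ref{twobridge}). For instance, the figure-eight knot and the torus knot $T(2,5)$ have the same DGA, and one DGA can be shared by arbitrarily many hyperbolic knots. The result still holds if $\lambda$ is kept as a central variable. The proof lifts to the DGA a familiar property of the involutory quandle: it does not see the signs of the crossings of a diagram (\emph{cf.} \cite{FKM}).

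The third case is the framed cord algebra. It is usually studied through its augmentations, which are related to the $A$-polynomial \cite{Ng08,Cor} and, in all known examples, lie over a curve in the $(\lambda,\mu)$-torus. We show that the algebra itself need not lie over a curve. If $K$ has four summands that are torus or hyperbolic knots, its cord algebra maps onto the double affine Hecke algebra (DAHA) of type $C^\vee C_1$, and no polynomial in $\lambda$ and $\mu$ vanishes in it (Theorem~\ref{daha}). For the sum of four trefoils, the generic specialization is nonzero but has no nonzero finite-dimensional module. It is thus invisible to the perverse sheaves of \cite{BEY}.

These results fall short of the main problem. We neither prove nor disprove that the framed knot DGA over $R$ is a complete invariant.

Section~\ref{link} recalls the link category and fixes conventions. Sections~\ref{closure}, \ref{dga} and~\ref{composite} treat the three cases above and can be read independently. Section~\ref{questions} lists some open problems.

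\section{The link category and its specializations}\label{link}

Let $K\subset S^3$ be an oriented knot with group $\pi$, and let $(m,l)$ be a meridian and the corresponding Seifert longitude. We write $\lk:\pi\to\Z$ for the abelianization map. For a linear category $A$, we write $A(i,j)$ for the morphisms from $i$ to $j$, and we compose from right to left.

We take the peripheral description in \cite[Section~7]{BEY} as a definition.

\begin{defn}
The \emph{link category} $\tilde A_K$ is the $\Z$-linear category with objects $0$ and $1$ generated by $\Z[\pi]$ at $0$, by $\Z[\lambda^{\pm1},\mu^{\pm1}]$ at $1$, and by arrows $a:1\to0$ and $a^*:0\to1$, subject to
\begin{equation}\label{rel}
aa^*=m-1,\qquad a^*a=\mu-1,\qquad la=a\lambda,\qquad a^*l=\lambda a^*.
\end{equation}
\end{defn}

We use two categories derived from $\tilde A_K$.

The category $\cL_K$ is the quotient of $\tilde A_K$ by the relation $\lambda=1$. By \cite[Section~7]{BEY}, it is the writhe-adjusted categorical closure of any braid representing $K$ with respect to the Gelfand--MacPherson--Vilonen operator. As there, we regard $\cL_K$ as pointed by the object $0$.

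The \emph{knot category} $A_K$ is the $R$-linear category with the generators and relations \eqref{rel}, where now $\lambda$ and $\mu$ are scalars. Its endomorphism algebra $A_K(1,1)$ is the framed cord algebra $HC_0(K)$, generated by the elements $[\gamma]=-a^*\gamma a$ for $\gamma\in\pi$; see \cite[Section~6]{BEY}.

\begin{rem}
Our $\mu$ is an eigenvalue of the meridian, as in \cite{BEY}. The variable called $\mu$ in \cite{Ng08} is our $-\mu$. The original DGA of \cite{Ng05a} is the specialization of the framed one at $\lambda=1$, $\mu=-1$ \cite[Proposition~4.3]{Ng08}.
\end{rem}

\section{The categorical braid closure}\label{closure}

Let $Y_K$ be the result of zero surgery on $K$, and put $G=\pi_1Y_K=\pi/\langle\!\langle l\rangle\!\rangle$. The image of $m$ in $G$ is represented by the core of the surgery solid torus, called the \emph{dual knot}. For a second knot $K'$ we use the same letters with primes.

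\begin{thm}\label{zero}
An isomorphism of pointed categories $\cL_K\cong\cL_{K'}$ induces an isomorphism $\psi:G\to G'$ such that $\psi(m)$ is conjugate to $m'$ or to $m'^{-1}$. In particular, $Y_K$ and $Y_{K'}$ are homeomorphic.
\end{thm}

We need three classical facts. If $K$ is nontrivial, then $Y_K$ is irreducible \cite{Ga}. The fundamental group of a compact orientable irreducible $3$-manifold with positive first Betti number is left-orderable \cite{HS,BRW}. The integral group ring of a left-orderable group has no zero divisors, and its units are the elements $\pm g$ \cite{Hi}. For the unknot $G=\Z$. So for every knot, $\Z[G]$ is a domain with only trivial units.

Put $D=\cL_K(0,0)$, and let $J\subset D$ be the two-sided ideal generated by $l-1$.

\begin{lem}\label{domain}
We have $D/J\cong\Z[G]$, and $J$ is the smallest two-sided ideal of $D$ whose quotient is a domain. Moreover, $\Z[G]\otimes_D\cL_K(1,0)$ is a free left $\Z[G]$-module with basis $a$, and $\cL_K(0,1)\otimes_D\Z[G]$ is a free right $\Z[G]$-module with basis $a^*$.
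\end{lem}

\begin{proof}
The relations \eqref{rel} give $a\mu^{\pm1}=m^{\pm1}a$ and $\mu^{\pm1}a^*=a^*m^{\pm1}$. Hence $D$ is a quotient of $\Z[\pi]$, and $\cL_K(1,0)=Da$ and $\cL_K(0,1)=a^*D$.

Regard $\Z[G]$ as a category with one object. There are two functors $\cL_K\to\Z[G]$ that extend the projection $\pi\to G$ and send $\mu$ to $m$. The first sends $(a,a^*)$ to $(1,m-1)$, and the second sends it to $(m-1,1)$. Either one shows that the surjection $\Z[G]\to D/J$ is injective. The first shows that $a$ has zero annihilator in the cyclic module $\Z[G]\otimes_D\cL_K(1,0)$, and the second does the same for $a^*$.

In $D$ we have $(l-1)(m-1)=(l-1)aa^*=0$. In any quotient of $D$ that is a domain, therefore, $l=1$ or $m=1$. Since $m$ normally generates $\pi$, the second equality implies the first. Thus the kernel contains $J$. The quotient $D/J$ is itself a domain, which completes the proof.
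\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
By Lemma~\ref{domain}, an isomorphism $\cL_K\to\cL_{K'}$ carries $J$ to $J'$ and induces a ring isomorphism $\phi:\Z[G]\to\Z[G']$. As all units are trivial, $\phi(g)=\varepsilon(g)\psi(g)$ for a group isomorphism $\psi:G\to G'$ and a character $\varepsilon:G\to\{\pm1\}$.

The isomorphism also identifies the free modules of Lemma~\ref{domain}. It therefore sends their bases $a$ and $a^*$ to $ua'$ and $a'^*v$, where $u$ and $v$ are units of $\Z[G']$. Composition in $\cL_K$ induces a pairing of these two modules into $\Z[G]$, which sends $(a,a^*)$ to $m-1$. Consequently
\[
\varepsilon(m)\psi(m)-1=\pm\,g(m'-1)h
\]
for some $g,h\in G'$. The coefficients on the right sum to zero, so $\varepsilon(m)=1$. Since $m'\ne1$ in $G'$, comparing supports leaves two cases. Either $gh=1$ and $\psi(m)=gm'g^{-1}$, or $gm'h=1$ and $\psi(m)=gh=gm'^{-1}g^{-1}$.

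If $K$ is nontrivial, then $Y_K$ is Haken and $G\not\cong\Z$. So either both knots are trivial, or $\psi$ is induced by a homeomorphism $Y_K\to Y_{K'}$, by Waldhausen's theorem \cite{Wa}.
\end{proof}

We call two knots \emph{equivalent} if some homeomorphism of $S^3$, possibly reversing orientation, carries one to the other. Knots with homeomorphic complements are equivalent \cite{GL}.

\begin{thm}\label{fibered}
Suppose that $\cL_K\cong\cL_{K'}$. Then $K$ and $K'$ have the same genus. They are equivalent in each of the following cases:
\begin{enumerate}
\item $K$ is fibered;
\item $Y_K$ is hyperbolic, and the dual knots of both $K$ and $K'$ are isotopic to closed geodesics.
\end{enumerate}
\end{thm}

\begin{proof}
The manifold $Y_K$ determines the genus of $K$ and whether $K$ is fibered \cite{Ga}. We may assume that $K$ is nontrivial. After composing $\psi$ with an inner automorphism, we may also assume that $\psi(m)=m'^{\pm1}$.

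In case (1), both knots are fibered. The manifold $Y_K$ is the mapping torus of a homeomorphism $f$ of a closed surface $\Sigma$ with a marked fixed point $*$, and the dual knot is the orbit of $*$. Thus $[G,G]=\pi_1(\Sigma,*)$. With the appropriate direction of the flow, conjugation by $m$ acts on this group as $f_*$.

The restriction of $\psi$ to commutator subgroups conjugates $f_*$ to $(f'_*)^{\pm1}$. We use the Dehn--Nielsen--Baer theorem in its pointed form \cite[Chapter~8]{FM}: isotopy classes of homeomorphisms $(\Sigma,*)\to(\Sigma',*)$ correspond bijectively to isomorphisms of fundamental groups. It gives a pointed homeomorphism $h$ such that $hfh^{-1}$ is isotopic to $f'^{\pm1}$ relative to $*$. Hence the mapping tori of the punctured surfaces are homeomorphic. These are the two knot complements.

In case (2), Mostow rigidity realizes $\psi$ by an isometry. This isometry carries the closed geodesic in the class of $m$ to the closed geodesic in the class of $m'$. The complements of these geodesics are again the two knot complements.
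\end{proof}

\begin{rem}
By \cite{HK}, the zero surgery on a hyperbolic knot is hyperbolic with geodesic dual knot as soon as the longitude has normalized length at least $7.515$. So $\cL_K$ separates all such knots from one another, up to equivalence.
\end{rem}

Let $K_{2,1}$ denote the $(2,1)$-cable of $K$.

\begin{thm}\label{cable}
Let $K$ and $K'$ be arbitrary knots. If $\cL_{K_{2,1}}\cong\cL_{K'_{2,1}}$, then $K$ and $K'$ are equivalent.
\end{thm}

\begin{proof}
The cable $K_{2,1}$ is trivial exactly when $K$ is. By Theorem~\ref{zero}, it is enough to recover the exterior $M$ of a nontrivial knot $K$ from the manifold $Y=Y_{K_{2,1}}$.

The cable space is Seifert fibered over an annulus with one cone point of order $2$. Its fiber has slope $2$ on the cable and slope $1/2$ on $\partial M$. The slope $0$ on the cable is at distance $2$ from the fiber. Hence $Y=M\cup Z$, where $Z$ is fibered over a disk with two cone points of order $2$. That is, $Z$ is the twisted $I$-bundle over the Klein bottle.

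The manifold $Z$ has exactly two Seifert fibrations up to isotopy. The fiber of the second is the rational longitude of $Z$, which has slope $0$ on $\partial M$ because $b_1(Y)=1$.

Suppose that the JSJ piece of $M$ adjacent to $\partial M$ is Seifert fibered. Then it is a torus knot exterior, a cable space or a composing space. Its fiber is accordingly a nonzero integral slope or the meridian, and matches neither fibration of $Z$. Thus in all cases $Z$ is a JSJ piece of $Y$. No other piece is homeomorphic to $Z$, since the others embed in $S^3$ and so contain no Klein bottle. The uniqueness of the JSJ decomposition now shows that $Y$ determines $M$.
\end{proof}

\section{The knot DGA}\label{dga}

In this section $k=\Z[\lambda^{\pm1}]$, and $\cA_K$ denotes the framed knot DGA specialized at $\mu=-1$. Setting $\lambda=1$ in $\cA_K$ gives the DGA of \cite{Ng05a}.

We recall the terminology of \cite[Section~2.3]{Ng08}. An \emph{elementary} change of free generators replaces one generator $x$ by $cx+y$, where $c\in k^\times$ and $y$ is an expression of the same degree in the other generators. Two DGAs are \emph{tamely isomorphic} if they agree after finitely many such changes and a relabeling. They are \emph{stable tame isomorphic} if this holds after adjoining pairs of generators $x,y$ with $\partial x=y$.

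Ng computes his DGA from an arbitrary knot diagram. We recall his formulas at $\mu=-1$, written as a DG category in the manner of \cite{BEY}.

Take a diagram of $K$ with $n$ arcs and $n$ crossings. At a crossing $\alpha$, let $o_\alpha$ be the overarc, and let $\ell_\alpha$ and $r_\alpha$ be the underarcs lying to its left and to its right. Mark one crossing. Put $t_\alpha=\lambda^{\epsilon}$ at the marked crossing, where $\epsilon=\pm1$ is its sign, and $t_\alpha=1$ at the others.

Let $\sC$ be the DG $k$-category with objects $0$ and $1$ and with generators
\[
\begin{array}{lll}
v_i:1\to0, & v_i^*:0\to1 & \text{of degree }0,\\
c_\alpha:1\to0, & b_\alpha:0\to1 & \text{of degree }1,\\
e_\alpha:1\to1 & & \text{of degree }2,
\end{array}
\]
indexed by the arcs $i$ and the crossings $\alpha$. The only relations are $v_i^*v_i=2$. The elements $s_i=1-v_iv_i^*$ then satisfy $s_i^2=1$. Omitting the index $\alpha$, the differential is
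\begin{equation}\label{diff}
\partial b=t^{-1}v_r^*+v_\ell^*s_o,\qquad
\partial c=t\,v_r+s_ov_\ell,\qquad
\partial e=t\,b\,v_r-v_\ell^*s_o\,c.
\end{equation}
Note that $\partial^2e=v_r^*v_r-v_\ell^*s_o^2v_\ell=0$. The algebra $\sC(1,1)$ is free on
\[
a_{ij}=v_i^*v_j\ \ (i\ne j),\qquad b_{\alpha j}=b_\alpha v_j,\qquad
c_{i\alpha}=v_i^*c_\alpha,\qquad d_{\alpha\beta}=-b_\alpha c_\beta,\qquad e_\alpha.
\]
Its differential is that of the diagrammatic DGA of \cite[Section~2.4]{Ng08}, with Ng's $\mu$ set to $1$. For example,
\[
\partial b_{\alpha j}=t^{-1}a_{rj}+a_{\ell j}-a_{\ell o}a_{oj}.
\]
Ng proves that the diagrammatic DGA is stable tame isomorphic to the framed knot DGA \cite[Sections~2.4 and~3]{Ng08}. A change of framing multiplies $\lambda$ by a power of his $\mu$, so it has no effect here. Thus $\sC(1,1)$ represents $\cA_K$.

The formulas \eqref{diff} make sense for any list of quadruples $(o,\ell,r,t)$, whether or not it comes from a planar diagram.

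\begin{lem}\label{swap}
Replacing one quadruple $(o,\ell,r,t)$ by $(o,r,\ell,t^{-1})$ changes $\sC(1,1)$ by a tame isomorphism.
\end{lem}

\begin{proof}
Let $\alpha$ be the crossing in question, and omit it from the notation. Put
\[
b'=t\,b\,s_o,\qquad c'=t^{-1}s_o\,c,\qquad e'=-e-bc.
\]
Since $s_o^2=1$, we get $\partial b'=t\,v_\ell^*+v_r^*s_o$ and $\partial c'=t^{-1}v_\ell+s_ov_r$. The Leibniz rule gives
\[
\partial(bc)=t^{-1}v_r^*c+v_\ell^*s_oc-t\,bv_r-b\,s_ov_\ell,
\]
and therefore
\[
\partial e'=b\,s_ov_\ell-t^{-1}v_r^*c=t^{-1}b'v_\ell-v_r^*s_oc'.
\]
These are the formulas \eqref{diff} for $(o,r,\ell,t^{-1})$.

In $\sC(1,1)$ the substitution reads as follows, where $\beta\ne\alpha$ and $j\ne o$:
\[
\begin{aligned}
e'_\alpha&=-e_\alpha+d_{\alpha\alpha}, & d'_{\alpha\alpha}&=d_{\alpha\alpha},\\
d'_{\alpha\beta}&=t\,(d_{\alpha\beta}+b_{\alpha o}c_{o\beta}), &
d'_{\beta\alpha}&=t^{-1}(d_{\beta\alpha}+b_{\beta o}c_{o\alpha}),\\
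b'_{\alpha j}&=t\,(b_{\alpha j}-b_{\alpha o}a_{oj}), &
c'_{j\alpha}&=t^{-1}(c_{j\alpha}-a_{jo}c_{o\alpha}),\\
b'_{\alpha o}&=-t\,b_{\alpha o}, & c'_{o\alpha}&=-t^{-1}c_{o\alpha}.
\end{aligned}
\]
Performed from top to bottom, each of these changes is elementary.
\end{proof}

\begin{defn}
Number the arcs of a diagram by $\Z/n$ in the order in which they occur along $K$. Let $o(j)$ be the arc that passes over the crossing where arc $j-1$ ends and arc $j$ begins. We call $(o(1),\dots,o(n))$ the \emph{overpass sequence} of the diagram.
\end{defn}

\begin{prop}\label{overpass}
If $K$ and $K'$ have diagrams with the same overpass sequence, then $\cA_K$ and $\cA_{K'}$ are stable tame isomorphic.
\end{prop}

\begin{proof}
Mark the first crossing in both diagrams. At a positive crossing the understrand passes from right to left, and at a negative one from left to right. So the $j$-th quadruple is either $(o(j),j,j-1,\tau_j)$ or $(o(j),j-1,j,\tau_j^{-1})$, according to the sign of the crossing. Here $\tau_1=\lambda$, and $\tau_j=1$ for $j\ne1$. By Lemma~\ref{swap}, the signs do not affect the tame isomorphism class.
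\end{proof}

Let $K(p,q)$ be the two-bridge knot whose double branched cover is the lens space $L(p,q)$. Here $p\ge3$ is odd, and it equals the determinant of the knot.

\begin{thm}\label{twobridge}
For two-bridge knots $K=K(p,q)$ and $K'=K(p',q')$, the following are equivalent:
\begin{enumerate}
\item $p=p'$;
\item $\cA_K$ and $\cA_{K'}$ are stable tame isomorphic over $\Z[\lambda^{\pm1}]$;
\item the knot DGAs of \cite{Ng05a} are stable tame isomorphic over $\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). By \cite[Theorem~4.3]{Ng05b}, the $0$-th homology of the original DGA of $K(p,q)$ is $\Z[x]/(P)$, with $P$ monic of degree $(p+1)/2$. So (3) implies (1).

To prove that (1) implies (2), we use Schubert's normal form \cite[Chapter~12]{BZ}. This diagram consists of two bridges $w_1,w_2$ and two underpasses. Each underpass crosses under the bridges $p-1$ times, and it meets $w_1$ and $w_2$ alternately, its endpoints included. The integer $q$ governs the positions and the signs of these crossings.

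Number the $2p-2$ arcs so that $w_1$ is arc $0$. Then $w_2$ is arc $p-1$, and the overpass sequence is
\[
\underbrace{w_2,\,w_1,\,\dots,\,w_2,\,w_1}_{p-1},\ \
\underbrace{w_1,\,w_2,\,\dots,\,w_1,\,w_2}_{p-1}.
\]
It does not depend on $q$, so Proposition~\ref{overpass} applies.
\end{proof}

\begin{cor}
The figure-eight knot and $T(2,5)$ have stable tame isomorphic knot DGAs in the sense of \cite{Ng05a}. For every $N$, there are $N$ pairwise inequivalent hyperbolic knots with one and the same DGA.
\end{cor}

\begin{proof}
The first two knots are $K(5,2)$ and $K(5,1)$. The knots $K(p,q)$ and $K(p,q')$ are equivalent exactly when $q'\equiv\pm q^{\pm1}\pmod p$, and $K(p,q)$ is hyperbolic unless $q\equiv\pm1$. For $p$ prime, this gives at least $(p-5)/4$ inequivalent hyperbolic knots of determinant $p$.
\end{proof}

In particular, the original DGA determines neither the Alexander polynomial, nor the genus, nor whether a knot is hyperbolic.

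\begin{cor}
The class of $\cA_K$ does not change when a two-bridge summand of $K$ is replaced by another with the same determinant. Nor does it change when any summand is replaced by its mirror image.
\end{cor}

\begin{proof}
For the first claim, insert the remaining summands into arc $1$ of Schubert's diagram. This arc passes over no crossing, so the resulting overpass sequence is independent of $q$. For the second, draw the summand as a tangle with both ends on a line, and reflect this part of the planar diagram in that line. The overpass sequence is unchanged.
\end{proof}

\section{The knot category of a composite knot}\label{composite}

For $(\lambda,\mu)\in(\C^\times)^2$, let $HC_0(K)_{\lambda,\mu}$ denote the corresponding specialization of the framed cord algebra. It is an algebra over $\C$.

We say that a knot has \emph{property $(*)$} if, for all but finitely many $\mu\in\C^\times$, there is a representation $\rho:\pi\to GL_2(\C)$ with
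\[
\rho(m)=\diag(\mu,1),\qquad \rho(l)=\diag(L,L^{-1}),\qquad L\ne1.
\]
Nontrivial torus knots and hyperbolic knots have this property. Indeed, they have a curve of $SL_2(\C)$-characters on which neither the trace of $m$ nor that of $l$ is constant \cite{CCGLS}. If the meridian has eigenvalues $M^{\pm1}$, twisting by the character $M^{\lk}$ gives the required $\rho$ with $\mu=M^2$.

\begin{defn}
For $t_1,\dots,t_4,q\in\C^\times$, the \emph{DAHA of type $C^\vee C_1$} is the algebra $H(t,q)$ generated by $T_1,\dots,T_4$, with relations
\[
(T_i-t_i)(T_i+t_i^{-1})=0,\qquad T_1T_2T_3T_4=q.
\]
\end{defn}

For all values of the parameters this algebra has a Poincar\'e--Birkhoff--Witt basis, and in particular it is nonzero. When $q$ is a root of unity it is a finite module over its center, and so it has nonzero finite-dimensional modules. See \cite{Sa,Ob,EOR}.

\begin{thm}\label{daha}
Let $K=K_1\#K_2\#K_3\#K_4\#K_5$, where $K_1,\dots,K_4$ have property $(*)$ and $K_5$ is any knot, possibly trivial.
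\begin{enumerate}
\item For all but finitely many $\mu$ and for every $\lambda$, there is a surjection
\[
HC_0(K)_{\lambda,\mu}\twoheadrightarrow H(t,\ \lambda\,t_1t_2t_3t_4),
\]
where the $t_i$ depend only on $\mu$.
\item The structure map $R\to HC_0(K)$ is injective. The points $(\lambda,\mu)$ at which $HC_0(K)_{\lambda,\mu}$ has a nonzero finite-dimensional module are Zariski dense in $(\C^\times)^2$.
\item Suppose that $K$ is a sum of four trefoils, and that $\lambda$ and $\mu$ are algebraically independent over $\mathbb Q$. Then $HC_0(K)_{\lambda,\mu}$ is nonzero and has no nonzero finite-dimensional module.
\end{enumerate}
\end{thm}

\begin{proof}
The group $\pi$ is the amalgam of the groups $\pi_i$ of the summands over $\langle m\rangle$, and $l=l_1l_2l_3l_4l_5$. Each $l_i$ commutes with $m$.

(1) Fix $\mu\ne1$ such that representations $\rho_1,\dots,\rho_4$ as in $(*)$ exist, with eigenvalues $L_i\ne1$. Choose $t_i$ with $t_i^2=-L_i^{-1}$, and put $H=H(t,\lambda t_1t_2t_3t_4)$. The elements $u_i=t_i^{-1}T_i$ satisfy
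\[
(u_i-1)(u_i-L_i)=0,\qquad u_1u_2u_3u_4=\lambda.
\]
Hence $E_i=(u_i-1)/(L_i-1)$ is an idempotent. Consider the right $H$-module
\[
V=H\oplus V_1\oplus\dots\oplus V_4,\qquad V_i=E_iH,
\]
whose first summand splits as $E_iH\oplus(1-E_i)H$ for each $i$.

For $i\le4$, let $\pi_i$ act on $V$ by $H$-linear maps as follows:
\begin{itemize}
\item on $E_iH\oplus V_i=\C^2\otimes E_iH$, through $\rho_i$;
\item on $(1-E_i)H$, through the character $\mu^{\lk}$;
\item on $V_j$ for $j\ne i$, trivially.
\end{itemize}
Let $\pi_5$ act through $\mu^{\lk}$ on $H$ and trivially on every $V_j$.

In all five actions, $m$ is $\mu$ on $H$ and $1$ on the $V_j$. They therefore assemble into an action of $\pi$. Each $l_i$ preserves $H$ and $\bigoplus_jV_j$. On $H$ it acts by left multiplication by $u_i$ if $i\le4$, and trivially if $i=5$. So $l$ acts on $H$ by $\lambda$.

Let $a:H\to V$ be the inclusion, and let $a^*:V\to H$ be $\mu-1$ times the projection. The relations \eqref{rel} hold, so we obtain a functor from $A_K$ to right $H$-modules. At the object $1$ it gives a homomorphism
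\[
HC_0(K)_{\lambda,\mu}\to\operatorname{End}_H(H)=H.
\]
This sends $[l_i]$ to $(1-\mu)u_i$ for $i\le4$, and is therefore surjective.

(2) An element of the kernel of $R\to HC_0(K)$ vanishes at every point where the specialization is nonzero. By (1) these points are Zariski dense, so the kernel is zero. For each $\mu$ allowed in (1), there are infinitely many $\lambda$ for which $\lambda t_1t_2t_3t_4$ is a root of unity. This proves the second claim.

(3) For a trefoil, $(*)$ holds at every transcendental $\mu$. So the algebra is nonzero by the construction in (1).

By \eqref{rel}, we have $(m-1)(m-\mu)=0$ in $A_K(0,0)$. The trefoil group is the braid group $B_3$, with $m$ or $m^{-1}$ a standard generator. Hence the image of $\Z[\mu^{\pm1}][\pi_i]$ in $A_K(0,0)$ is a quotient of an Iwahori--Hecke algebra of $S_3$, which has rank $6$ over $\Z[\mu^{\pm1}]$. In particular, $l_i$ is integral over $\Z[\mu^{\pm1}]$.

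Now specialize $\lambda$ and $\mu$. If $x,y\in A_K(0,0)$ commute with $m$, then
\[
(a^*xa)(a^*ya)=a^*x(m-1)ya=(\mu-1)\,a^*xya.
\]
So $x\mapsto a^*xa/(\mu-1)$ is a unital homomorphism from the centralizer of $m$ to $HC_0(K)_{\lambda,\mu}$. The images $\bar l_i$ of the $l_i$ are algebraic over $\mathbb Q(\mu)$, and $\bar l_1\bar l_2\bar l_3\bar l_4=\lambda$. On a module of finite dimension $r>0$, taking determinants shows that $\lambda^r$ is algebraic over $\mathbb Q(\mu)$. This is a contradiction.
\end{proof}

The injectivity in (2) is not confined to composite knots.

\begin{cor}
There are hyperbolic knots $K$ of arbitrarily large volume for which $R\to HC_0(K)$ is injective.
\end{cor}

\begin{proof}
Silver and Whitten \cite{SW} show that every knot group is a quotient of the group of a hyperbolic knot of arbitrarily large volume, by a map sending meridian to meridian and longitude to longitude. By \eqref{rel}, such a map induces a homomorphism of cord algebras over $R$. Apply this to a sum of four trefoils.
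\end{proof}

\section{Generalizations and further questions}\label{questions}

We end with three problems raised by these results.

\medskip

{\bf 1.} {\it The framed theory.}
Is the framed knot DGA over $R$ a complete invariant? Theorem~\ref{twobridge} does not extend to it, because Lemma~\ref{swap} uses that meridians act as involutions. Indeed, the framed DGA determines the Alexander polynomial \cite{Ng08}. The method of Section~\ref{closure} does not apply either. The relation $(m-1)(m-\mu)=0$ forces $\pi$ to act through its abelianization in every quotient of $A_K(0,0)$ that is a domain.

\medskip

{\bf 2.} {\it Knots that are not fibered.}
The proofs in Section~\ref{closure} use only the quotient $D/J$ and the two modules of Lemma~\ref{domain}. They recover the homotopy class of the dual knot, but not its isotopy class in general. Does the ideal $J$ carry the missing information, so that $\cL_K$ determines every knot up to equivalence without cabling?

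\medskip

{\bf 3.} {\it The generic cord algebra.}
For which knots is the map $R\to HC_0(K)$ injective? When a nonzero polynomial vanishes in $HC_0(K)$, all modules lie over a curve, whatever their dimension. When none does, the generic specialization is a nonzero invariant of $K$. The construction of Section~\ref{composite} works for any number of summands with property $(*)$. It then produces algebras defined by a Deligne--Simpson relation $u_1\cdots u_n=\lambda$, closely related to the multiplicative preprojective algebras of \cite{CBS}. It would be useful to know the corresponding algebras for prime knots.

\begin{thebibliography}{CCGLS}

\bibitem[BEY]{BEY} Yu. Berest, A. Eshmatov and W.-K. Yeung, \emph{Perverse sheaves and knot contact homology}, arXiv:1610.02438.

\bibitem[BRW]{BRW} S. Boyer, D. Rolfsen and B. Wiest, \emph{Orderable $3$-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005).

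\bibitem[BZ]{BZ} G. Burde and H. Zieschang, \emph{Knots}, de Gruyter, 1985.

\bibitem[CBS]{CBS} W. Crawley-Boevey and P. Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. \textbf{201} (2006).

\bibitem[CCGLS]{CCGLS} D. Cooper, M. Culler, H. Gillet, D. Long and P. Shalen, \emph{Plane curves associated to character varieties of $3$-manifolds}, Invent. Math. \textbf{118} (1994).

\bibitem[Cor]{Cor} C. Cornwell, \emph{Knot contact homology and representations of knot groups}, arXiv:1303.4943.

\bibitem[EENS]{EENS} T. Ekholm, J. Etnyre, L. Ng and M. Sullivan, \emph{Knot contact homology}, Geom. Topol. \textbf{17} (2013).

\bibitem[ENS]{ENS} T. Ekholm, L. Ng and V. Shende, \emph{A complete knot invariant from contact homology}, Invent. Math. \textbf{211} (2018).

\bibitem[EOR]{EOR} P. Etingof, A. Oblomkov and E. Rains, \emph{Generalized double affine Hecke algebras of rank $1$ and quantized del Pezzo surfaces}, Adv. Math. \textbf{212} (2007).

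\bibitem[FKM]{FKM} R. Fenn, L. Kauffman and V. Manturov, \emph{Virtual knot theory---unsolved problems}, Fund. Math. \textbf{188} (2005).

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Ga]{Ga} D. Gabai, \emph{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987).

\bibitem[GL]{GL} C. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem[GMV]{GMV} S. Gelfand, R. MacPherson and K. Vilonen, \emph{Perverse sheaves and quivers}, Duke Math. J. \textbf{83} (1996).

\bibitem[Hi]{Hi} G. Higman, \emph{The units of group-rings}, Proc. London Math. Soc. \textbf{46} (1940).

\bibitem[HK]{HK} C. Hodgson and S. Kerckhoff, \emph{Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. \textbf{162} (2005).

\bibitem[HS]{HS} J. Howie and H. Short, \emph{The band-sum problem}, J. London Math. Soc. \textbf{31} (1985).

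\bibitem[Ng05a]{Ng05a} L. Ng, \emph{Knot and braid invariants from contact homology I}, Geom. Topol. \textbf{9} (2005).

\bibitem[Ng05b]{Ng05b} L. Ng, \emph{Knot and braid invariants from contact homology II}, Geom. Topol. \textbf{9} (2005).

\bibitem[Ng08]{Ng08} L. Ng, \emph{Framed knot contact homology}, Duke Math. J. \textbf{141} (2008).

\bibitem[Ng14]{Ng14} L. Ng, \emph{A topological introduction to knot contact homology}, arXiv:1210.4803.

\bibitem[Ob]{Ob} A. Oblomkov, \emph{Double affine Hecke algebras of rank $1$ and affine cubic surfaces}, Int. Math. Res. Not. (2004).

\bibitem[Sa]{Sa} S. Sahi, \emph{Nonsymmetric Koornwinder polynomials and duality}, Ann. of Math. \textbf{150} (1999).

\bibitem[Sh]{Sh} V. Shende, \emph{The conormal torus is a complete knot invariant}, Forum Math. Pi \textbf{7} (2019).

\bibitem[SW]{SW} D. Silver and W. Whitten, \emph{Hyperbolic covering knots}, Algebr. Geom. Topol. \textbf{5} (2005).

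\bibitem[Wa]{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968).

\end{thebibliography}

\end{document}
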